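# A short proof that flat ring epimorphisms of countable type have projective dimension at most one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\to U$ be a ring epimorphism such that $U$ is a flat left $R$-module and the associated Gabriel topology has a countable base. Using contramodules, Positselski proved that $U$ has projective dimension at most one. We give a one-page elementary proof, which constructs a free resolution of $U$ by clearing denominators. The resolution also gives a short proof of his description of the perpendicular category of $U$. It shows further that the topology has a countable base if and only if $U$ is countably presented.

## 1. Introduction

Rings are associative and unital. Throughout, $u\colon R\to U$ is a **left flat ring epimorphism**. This means that $U$ is flat as a left $R$-module and the multiplication map $U\otimes_RU\to U$ is bijective [St, Proposition XI.1.2]. We do not assume that $u$ is injective. The associated Gabriel topology is
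$$\mathbb G=\{\,I\subseteq R\text{ a right ideal}: IU=U\,\}.$$
A *base* is a subset $\mathbb B\subseteq\mathbb G$ such that every member of $\mathbb G$ contains a member of $\mathbb B$.

**Theorem A.** *If $\mathbb G$ has a countable base, then the left $R$-module $U$ has projective dimension at most $1$. More precisely, there is an exact sequence*
$$0\longrightarrow F\longrightarrow F\longrightarrow U\longrightarrow 0$$
*in which $F$ is a countably generated free left $R$-module.*

### Previous results

The bound on the projective dimension is the main theorem of Positselski's paper [P1, Theorem 8.5]. His proof works with contramodules over the completion $\mathfrak R=\varprojlim_{I\in\mathbb G}R/I$. It shows that, for $n\ge2$, the $U$-module $\operatorname{Ext}^n_R(U,M)$ is an extension of two contramodules, and that no nonzero $U$-module is such an extension. The argument requires:

- a structure theory of separated contramodules in terms of additive functors [P1, §§4–5];
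- full faithfulness of the forgetful functor from contramodules to modules [P1, §6], which rests on the contramodule Nakayama lemma [PR, Lemma 6.14];
- an analysis of derived-category morphisms out of the complex $R\to U$ [P1, §8].

Positselski also gives an easy proof when every left ideal of $R$ is countably generated [P1, Remark 8.6]. That hypothesis ensures that $U$ is countably presented, and countably presented flat modules have projective dimension at most one. The general theorem is discussed in [P3, Introduction] and applied by Šťovíček in [Š, proof of Proposition 4.6]. Both refer to [P1] for the proof, and I know of no other proof in full generality.

### What is new

Section 2 proves Theorem A directly from the definitions above. It uses no contramodules, completions, derived functors or structure theorems for flat modules. The conclusion is also stronger than that of [P1, Theorem 8.5]: the module $U$ is countably presented, with no hypothesis on $R$.

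The model is the description of a commutative localization $R[t^{-1}]$ as the direct limit of $R\xrightarrow{t}R\xrightarrow{t}\cdots$. We replace $t$ by rectangular matrices $A_0,A_1,\dots$, chosen so that for each fixed $m$ the products $A_mA_{m+1}\cdots A_n$ tend to zero as $n\to\infty$. This one condition takes care of both the kernel and the cokernel of $u$.

Two devices in the proof are classical. One is clearing denominators by means of an equation $1=\sum u(s_j)v_j$, as in the Popescu–Spircu characterization of flat epimorphisms [St, Theorem XI.2.1]. The other is the telescope resolution of a countable direct limit (compare [GT, Corollary 2.23]).

Sections 3 and 4 are not needed for Theorem A. Section 3 uses the same matrices to recover the other two main theorems of [P1, §8]. Write $U^\perp$ for the category of left $R$-modules $C$ with $\operatorname{Hom}_R(U,C)=0=\operatorname{Ext}^1_R(U,C)$.

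**Theorem B** (Positselski [P1, Corollary 6.7, Theorems 8.9 and 8.10]). *Suppose that $\mathbb G$ has a countable base.*

*(a) Every left $\mathfrak R$-contramodule lies in $U^\perp$.*

*(b) The forgetful functor from left $\mathfrak R$-contramodules to left $R$-modules is fully faithful.*

*(c) A left $R$-module lies in $U^\perp$ if and only if it is an extension of two $\mathfrak R$-contramodules. If $u$ is injective, then every module in $U^\perp$ is an $\mathfrak R$-contramodule.*

Section 4 shows that the countability hypothesis has a purely module-theoretic meaning.

**Corollary C.** *The topology $\mathbb G$ has a countable base if and only if $U$ is a countably presented left $R$-module.*

## 2. Proof of Theorem A

Call a right $R$-module $N$ *torsion* if $N\otimes_RU=0$. The following lemma is standard.

**Lemma.** *The annihilator of a finite subset of a torsion module belongs to $\mathbb G$. The right modules $\ker u$, $R/I$ and $U/u(I)$, for $I\in\mathbb G$, are torsion.*

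*Proof.* If $J$ is the annihilator of $x_1,\dots,x_k\in N$, then $R/J$ embeds in $N^k$. By flatness, $U/JU$ embeds in $N^k\otimes_RU=0$, so $J\in\mathbb G$.

The exact functor $-\otimes_RU$ turns $u$ into an isomorphism. Hence it kills $\ker u$, and it sends both $R/I$ and $U/u(I)$ to $U/IU=0$. ∎

Applied to $(1,1)\in R/I\oplus R/J$, the Lemma shows that $\mathbb G$ is closed under finite intersections. We may therefore fix a descending base $I_0\supseteq I_1\supseteq\cdots$.

Elements of the free left module $R^k$ are written as rows. Matrices over $R$ multiply matrices over $U$ through $u$.

### Step 1. The matrices

Starting from $k_0=1$ and $v_0=1$, we construct columns $v_n$ of length $k_n$ over $U$, and $k_n\times k_{n+1}$ matrices $A_n$ over $R$, such that:

1. $v_n=A_nv_{n+1}$;
2. if $r\in R^{k_n}$ and $rv_n=0$, then $u(rA_n)=0$;
3. $A_mA_{m+1}\cdots A_n$ has entries in $I_n$ for every $m\le n$.

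Suppose that $v_n$ and $A_0,\dots,A_{n-1}$ have been chosen. By the Lemma for $R/I_n$, there is $K\in\mathbb G$ such that $aK\subseteq I_n$ for $a=1$ and for every entry $a$ of the finitely many products $A_m\cdots A_{n-1}$ with $m<n$. By the Lemma for $U/u(K)$, there is $J\in\mathbb G$ such that $x\,u(J)\subseteq u(K)$ for every entry $x$ of $v_n$.

Since $JU=U$, there are a row $s$ over $J$ and a column $v_{n+1}$ over $U$, of some common length $k_{n+1}$, such that
$$u(s)\,v_{n+1}=1.$$
By the choice of $J$, there is a matrix $A_n$ with entries in $K$ such that
$$u(A_n)=v_n\,u(s).$$
Multiplying this equation on the right by $v_{n+1}$ gives (1). Multiplying it on the left by $r$ gives (2). The choice of $K$ gives (3).

### Step 2. The direct limit is $U$

Form the left $R$-module
$$V=\varinjlim\bigl(R^{k_0}\xrightarrow{\ \cdot A_0\ }R^{k_1}\xrightarrow{\ \cdot A_1\ }R^{k_2}\longrightarrow\cdots\bigr).$$
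By (1), the maps $R^{k_n}\to U$, $r\mapsto rv_n$, define a homomorphism $\varphi\colon V\to U$.

*The map $\varphi$ is surjective.* Let $x\in U$. By the Lemma for $U/u(R)$, we have $x\,u(I_n)\subseteq u(R)$ for some $n$. By (3), $x\,u(A_0\cdots A_n)=u(r)$ for some $r\in R^{k_{n+1}}$. Then (1) gives
$$x=xv_0=x\,u(A_0\cdots A_n)\,v_{n+1}=rv_{n+1}.$$

*The map $\varphi$ is injective.* Let $r\in R^{k_m}$ satisfy $rv_m=0$. By (2), the entries of $rA_m$ lie in $\ker u$. By the Lemma for $\ker u$, they are annihilated on the right by $I_n$ for some $n>m$. Then (3) gives
$$(rA_m)(A_{m+1}\cdots A_n)=0,$$
so $r$ represents zero in $V$.

### Step 3. The resolution

Let $F=\bigoplus_{n\ge0}R^{k_n}$, and define $d\colon F\to F$ by
$$d(r_0,r_1,r_2,\dots)=(r_0,\ r_1-r_0A_0,\ r_2-r_1A_1,\ \dots).$$
By the construction of direct limits, the cokernel of $d$ is $V\cong U$. The map $d$ is injective because it leaves the first nonzero component of an element unchanged. Thus
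$$0\longrightarrow F\xrightarrow{\ d\ }F\longrightarrow U\longrightarrow0$$
is exact. This proves Theorem A. ∎

## 3. Proof of Theorem B

### Definitions

We need only the definition of a contramodule and its formal consequences, which we recall from [P1, §§2.7–2.8].

For a set $X$, let $R[X]$ be the free left $R$-module on $X$, and put
$$\mathfrak R[[X]]=\varprojlim_{I\in\mathbb G}R[X]/IR[X].$$
Its elements are the formal sums $\sum_{x\in X}a_xx$ whose coefficients $a_x\in\mathfrak R$ tend to zero. Expanding sums of sums makes $X\mapsto\mathfrak R[[X]]$ a monad on sets. A *left $\mathfrak R$-contramodule* is an algebra $\pi_C\colon\mathfrak R[[C]]\to C$ over this monad.

Thus in a contramodule one can form $\sum a_ic_i$ whenever $a_i\to0$, and all identities between formal sums remain valid. In the free contramodule $\mathfrak R[[X]]$, such a sum is the limit of its finite partial sums. A map $f\colon C\to D$ is a morphism if $f\circ\pi_C=\pi_D\circ\mathfrak R[[f]]$. Contramodules form an abelian category, with kernels and cokernels computed on the underlying left $R$-modules.

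Let $N$ be an $R$-$R$-bimodule that is torsion as a right module. Annihilators of its elements belong to $\mathbb G$, so the right action extends to $\mathfrak R$. For any left module $M$, the group $\operatorname{Hom}_R(N,M)$ is then a contramodule under
$$\Bigl(\sum a_if_i\Bigr)(x)=\sum f_i(xa_i),$$
where the sum on the right is finite. Applying this to an injective resolution of $M$ gives the following observation.

$(*)$ *For such a bimodule $N$, each left $R$-module $\operatorname{Ext}^i_R(N,M)$ underlies a contramodule.*

### A system of linear equations

Keep the matrices of Section 2. Put $A_{m,n}=A_m\cdots A_{n-1}$ for $m<n$, and let $A_{m,m}$ be the identity matrix.

For a left module $M$, identify $\operatorname{Hom}_R(F,M)$ with the group $P(M)$ of sequences $c=(c_n)_{n\ge0}$, where $c_n$ is a column of $k_n$ elements of $M$. The map $d$ induces
$$T\colon P(M)\to P(M),\qquad (Tc)_n=c_n-A_nc_{n+1}.$$
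By Step 3, the kernel of $T$ is $\operatorname{Hom}_R(U,M)$ and its cokernel is $\operatorname{Ext}^1_R(U,M)$. So $M\in U^\perp$ if and only if $T$ is bijective. Note that $T$ commutes with all $R$-linear maps, applied entrywise.

The proofs of (a) and (b) are matrix versions of Positselski's treatment of the scalar system $c_n-tc_{n+1}=b_n$ in [P2, §3].

### Proof of (a)

Let $C$ be a contramodule. For fixed $m$, the entries of $A_{m,n}$ tend to zero by (3). We can therefore define
$$S\colon P(C)\to P(C),\qquad (Sb)_m=\sum_{n\ge m}A_{m,n}b_n.$$
The identities of formal sums
$$\sum_{n\ge m}A_{m,n}b_n-A_m\sum_{n\ge m+1}A_{m+1,n}b_n=b_m,
\qquad
\sum_{n\ge m}A_{m,n}(c_n-A_nc_{n+1})=c_m$$
say that $TS$ and $ST$ are the identity. Hence $C\in U^\perp$. ∎

### Proof of (b)

Let $f\colon C\to D$ be an $R$-linear map between contramodules. The map
$$g=f\circ\pi_C-\pi_D\circ\mathfrak R[[f]]\colon\ \mathfrak R[[C]]\to D$$
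is $R$-linear. It vanishes on the generators, and hence on the image of $R[C]$. We must show that $g=0$.

Let $J_n$ be the right ideal generated by the entries of the row $A_{0,n}$. Then $R=J_0\supseteq J_1\supseteq\cdots$. We have $J_n\in\mathbb G$ because $A_{0,n}v_n=1$, and $J_{n+1}\subseteq I_n$ by (3). So the $J_n$ form a base of $\mathbb G$.

Given $z\in\mathfrak R[[C]]$, choose $z_n\in R[C]$ representing its image in $R[C]/J_nR[C]$, with $z_0=0$. Then $z_{n+1}-z_n\in J_nR[C]$, so
$$z_{n+1}-z_n=A_{0,n}b_n$$
for some column $b_n$ over $R[C]$. Let $b\in P(\mathfrak R[[C]])$ be the image of the sequence $(b_n)$. By construction, $z=(Sb)_0$ and $g(b)=0$. Therefore
$$T\bigl(g(Sb)\bigr)=g(TSb)=g(b)=0.$$
By (a), $T$ is injective on $P(D)$. Thus $g(Sb)=0$, and in particular $g(z)=0$. ∎

### Proof of (c)

This part follows the idea of [P1, Theorem 8.9], using ordinary Ext sequences.

The class $U^\perp$ is closed under extensions, so by (a) it contains every extension of two contramodules.

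Conversely, let $C\in U^\perp$. By Theorem A, $\operatorname{Ext}^i_R(U,C)=0$ for all $i\ge0$. Put $H=\ker u$ and $\bar R=u(R)$. The bimodules $H$ and $U/\bar R$ are torsion on the right, by the Lemma. The bimodule sequence $0\to\bar R\to U\to U/\bar R\to0$ gives isomorphisms of left $R$-modules
$$\operatorname{Ext}^i_R(\bar R,C)\cong\operatorname{Ext}^{i+1}_R(U/\bar R,C)\qquad(i\ge0).$$
By $(*)$, these modules are contramodules, and so is $\operatorname{Hom}_R(H,C)$.

The bimodule sequence $0\to H\to R\to\bar R\to0$ now gives an exact sequence of left $R$-modules
$$0\to\operatorname{Hom}_R(\bar R,C)\to C\to\operatorname{Hom}_R(H,C)\xrightarrow{\ \partial\ }\operatorname{Ext}^1_R(\bar R,C).$$
By (b), $\partial$ is a morphism of contramodules. Hence $C$ is an extension of the two contramodules $\operatorname{Hom}_R(\bar R,C)$ and $\ker\partial$. If $u$ is injective, then $H=0$, and $C\cong\operatorname{Hom}_R(\bar R,C)$ is itself a contramodule. ∎

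## 4. Proof of Corollary C

If $\mathbb G$ has a countable base, then $U$ is countably presented by Theorem A.

For the converse we use Villamayor's flatness criterion [L, Theorem 4.23]: if $E$ is free and $E/L$ is flat, then every finite subset of $L$ is fixed pointwise by some homomorphism $E\to L$.

Write $U=E/L$, with $E$ free and $L$ generated by $l_0,l_1,\dots$. Choose homomorphisms $\theta_n\colon E\to L$ fixing $l_0,\dots,l_n$, and a preimage $e\in E$ of $1\in U$. Let $B_n$ be the right ideal generated by the coordinates of $e-\theta_n(e)$ in a basis of $E$. This element maps to $1$, so $1\in B_nU$ and $B_n\in\mathbb G$.

Now let $I\in\mathbb G$. Since $1\in IU$, we can write $e=y+l$ with $y\in IE$ and $l\in L$. For large $n$ we have $\theta_n(l)=l$, and so
$$e-\theta_n(e)=y-\theta_n(y)\in IE.$$
Elements of $IE$ have all their coordinates in $I$, so $B_n\subseteq I$. Thus the $B_n$ form a countable base of $\mathbb G$. ∎
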